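# A short proof of Glasscock's theorem on linear equations in Piatetski-Shapiro sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasscock proved that, for almost every exponent $\alpha>1$, the solvability of $y=ax+b$ in the sequence $\lfloor n^\alpha\rfloor$ changes at $\alpha=2$. We give a one-page proof that uses only Dirichlet's approximation theorem, the Lebesgue density theorem and the first Borel–Cantelli lemma. It needs no exponential sums, equidistribution theorems or overlap estimates. A separate elementary argument determines exactly the exponents $\alpha\in(1,2)$ for which the equation is solvable.

## 1. Introduction

For $\alpha>1$ let $\mathrm{PS}(\alpha)=\{\lfloor n^\alpha\rfloor : n\in\mathbb N\}$, where $\mathbb N=\{1,2,\dots\}$. The equation
$$y=ax+b\qquad(a,b\in\mathbb R,\ a\ne0)\tag{1}$$
is *solvable* in $S\subseteq\mathbb N$ if it has infinitely many solutions $(x,y)\in S^2$.

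**Theorem 1 (Glasscock).** *Suppose that (1) is solvable in $\mathbb N$. For Lebesgue-almost every $\alpha>1$:*

*(i) if $\alpha<2$, and either $a\neq1$ or $b=0$, then (1) is solvable in $\mathrm{PS}(\alpha)$;*

*(ii) if $\alpha>2$ and $(a,b)\ne(1,0)$, then (1) is not solvable in $\mathrm{PS}(\alpha)$.*

This contains the main theorem of [2], in which (i) is stated for $0\le b<a$. Indeed, if $a=1$ then $b$ is an integer, so $0\le b<a$ forces $b=0$. The assumption $a\ne0$ is tacit in [2] and explicit in [3]. It is needed because $y=1$ is solvable in every $\mathrm{PS}(\alpha)$.

### Previous proofs

The difficulty lies in (i). I know of three proofs.

- Glasscock [2] treats $0\le b<a$. He uses a second-moment Borel–Cantelli argument over prime denominators, a counting lemma for the overlaps, and an equidistribution lemma proved by van der Corput's method.
- Glasscock [3] removes the restriction on $b$ by proving a perturbed Khintchine-type theorem, which requires harder overlap estimates.
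- Saito [6] has the simplest previous proof. For $0\le b<a$ he obtains (i) for *every* $\alpha\in(1,2)$. He takes a Dirichlet approximation $p/s$ to $a^{1/\alpha}$ and finds a suitable multiple $(kp,ks)$ by bounding a discrepancy. The bound comes from the Erdős–Turán inequality and van der Corput's higher derivative test, with an order that depends on $\alpha$. He also computes the Hausdorff dimension of the exceptional set in (ii), which we do not consider.

### What is new

The main contribution is the proof of (i) in Section 2. It rests on one observation. Take a single Dirichlet approximation $m/n$ to $a^{1/\alpha}$, and move the exponent to $\beta=\alpha+tn^{-\alpha}$ with $t$ bounded. Then, for a constant $c\ne0$,
$$m^\beta-an^\beta=ct+o(1),\qquad n^\beta=n^\alpha+t\log n+o(1).$$
So we can hold the first quantity near $b$ while the second sweeps through an interval whose length tends to infinity. The same pair $(m,n)$ therefore gives a solution for a positive proportion of these exponents $\beta$, and the density theorem finishes the proof. This effect is invisible on the intervals of length about $n^{-2}$ used in [2], where $n^\beta$ is nearly constant.

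Section 3 is a supplement and is not needed for Theorem 1. It shows that exponential sums can also be avoided when one wants every exponent.

**Theorem 2.** *Suppose that (1) is solvable in $\mathbb N$, and let $1<\alpha<2$. Then (1) is solvable in $\mathrm{PS}(\alpha)$ if and only if $a^{1/\alpha}$ is irrational or $-1<b<a$.*

The case $-1<b<a$ is Saito's theorem, after exchanging $x$ and $y$ if $b<0$. For other $b$ the criterion is, to my knowledge, new. For example, $y=2x+2$ is solvable for all but countably many $\alpha\in(1,2)$, but not for $\alpha=\log2/\log(3/2)$.

### Tools and credit

We write $|E|$ for Lebesgue measure, $\{z\}$ for the fractional part of $z$, and $\|z\|$ for the distance from $z$ to $\mathbb Z$. Besides calculus we use three classical facts.

- **Dirichlet's theorem.** For $\theta>0$ there are $m,n\in\mathbb N$ with $n$ arbitrarily large and $|m/n-\theta|\le n^{-2}$. If $\theta$ is irrational they can be taken coprime. If $\theta$ is rational, take unreduced fractions equal to $\theta$.
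- **Lebesgue's density theorem.** Almost every point $\alpha$ of a measurable set $E\subseteq\mathbb R$ is a density point of $E$, meaning that $|E\cap[\alpha-h,\alpha+h]|/(2h)\to1$ as $h\to0^+$.
- **The first Borel–Cantelli lemma.** If $\sum_n|A_n|<\infty$, then almost every point lies in only finitely many $A_n$.

The use of density points in metric approximation goes back at least to Cassels [1]. Matsusaka and Saito [5] perturb the exponent near $\log a/\log(m/n)$ to obtain dimension bounds for $\alpha>2$. The proof of (ii) is the standard one, as in [2] and [6], and is included for completeness.

## 2. Proof of Theorem 1

Since (1) is solvable in $\mathbb N$, we have $a>0$. Take two solutions in $\mathbb N$, with first coordinates $x_0$ and $x_0+q$, where $q\in\mathbb N$. Then
$$ax+b\in\mathbb Z\quad\text{for all }x\in X:=x_0+q\mathbb Z .$$
The sequence $\lfloor n^\alpha\rfloor$ is strictly increasing. Hence (1) is solvable in $\mathrm{PS}(\alpha)$ exactly when
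$$\lfloor m^\alpha\rfloor=a\lfloor n^\alpha\rfloor+b\tag{2}$$
has solutions $(m,n)\in\mathbb N^2$ with $n$ arbitrarily large.

### Part (i)

The case $(a,b)=(1,0)$ is trivial, so let $a\ne1$. Put $\delta=1/(2a+2)$. A pair $(m,n)$ solves (2) with exponent $\beta$ whenever
$$n^\beta\in X+[0,\delta]\qquad\text{and}\qquad 0\le m^\beta-an^\beta-b\le\tfrac12.\tag{3}$$
Indeed, in that case $x=\lfloor n^\beta\rfloor$ lies in $X$, and $0\le m^\beta-(ax+b)\le\frac12+a\delta<1$.

For $N\in\mathbb N$, let $E_N$ be the Borel set of exponents in $(1,2)$ for which (2) has no solution with $n\ge N$. We must show that each $E_N$ is null. By the density theorem, it suffices to show that no $\alpha\in(1,2)$ is a density point of $E_N$.

Fix $\alpha\in(1,2)$. Put $\theta=a^{1/\alpha}$ and $c=a\log\theta\ne0$, and let $J$ be the compact interval
$$J=\{t\in\mathbb R:\ \tfrac14\le ct-b\le\tfrac13\}.$$
By Dirichlet's theorem there is a sequence of pairs $(m,n)$ with $n\to\infty$ and $m/n=\theta+O(n^{-2})$. For $t\in J$ put $\beta=\alpha+tn^{-\alpha}$. Uniformly in $t\in J$,
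$$n^\beta=n^\alpha\exp(tn^{-\alpha}\log n)=n^\alpha+t\log n+o(1).\tag{4}$$
Also, since $\alpha<2$,
$$(m/n)^\beta=\theta^\beta+O(n^{-2})=a\exp(tn^{-\alpha}\log\theta)+O(n^{-2})=a+ctn^{-\alpha}+o(n^{-\alpha}).$$
Subtracting $a$ and multiplying by $n^\beta\sim n^\alpha$ gives
$$m^\beta-an^\beta=ct+o(1).\tag{5}$$

Let $T_n$ be the set of $t\in J$ for which $n^\alpha+t\log n$ lies in the $q$-periodic set $X+[\delta/3,2\delta/3]$. As $t$ crosses $J$, this linear function of $t$ crosses an interval of length $|J|\log n\to\infty$. Hence $|T_n|\to\delta|J|/(3q)$.

For large $n$, (4) and (5) show that (3) holds for every $t\in T_n$. So the set $\alpha+n^{-\alpha}T_n$ is disjoint from $E_N$. Choose $R$ with $J\subseteq[-R,R]$. This set occupies the proportion
$$\frac{|T_n|}{2R}\longrightarrow\frac{\delta|J|}{6qR}>0$$
of the interval $[\alpha-Rn^{-\alpha},\alpha+Rn^{-\alpha}]$. Thus $\alpha$ is not a density point of $E_N$. ∎

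### Part (ii)

Let $\alpha>1$ and $\theta=a^{1/\alpha}$. If (2) holds, then $|m^\alpha-an^\alpha|\le C:=a+|b|+1$. The inequality $|z-1|\le|z^\alpha-1|$, applied to $z=m/(\theta n)>0$, gives
$$|m-\theta n|\le (C\theta/a)\,n^{1-\alpha}.\tag{6}$$
If $a=1$, this forces $m=n$ for large $n$, and then $b=0$. So we may assume $a\ne1$.

Suppose that $\alpha>2$ and that (1) is solvable in $\mathrm{PS}(\alpha)$. By (6) there is $j\in\mathbb N$ such that $\|n\theta\|\le n^{-1-1/j}$ for infinitely many $n$. For fixed $j$ and $n$, the $\theta$ in a unit interval that satisfy this inequality have measure at most $2n^{-1-1/j}$, which is summable in $n$. By Borel–Cantelli and a countable union, $\theta$ lies in a fixed null set. The map $\theta\mapsto\log a/\log\theta$ is smooth on $(0,1)\cup(1,\infty)$, so it takes null sets to null sets. Hence $\alpha$ also lies in a fixed null set. ∎

This completes the proof of Theorem 1.

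## 3. Supplement: proof of Theorem 2

Keep $x_0$, $q$ and $X$ as above. The exponent is now fixed, so we move $(m,n)$ instead. As in [6], we move in the direction of a Dirichlet approximation. Here, however, we choose the starting point freely and take only a bounded number of steps.

The following lemma replaces the discrepancy estimate. It is an elementary finite analogue of the difference criteria of Fejér and van der Corput (see [4, Chapter 1]). Write $\mathbb T=\mathbb R/q\mathbb Z$ and $\Delta f(k)=f(k+1)-f(k)$. All arcs are open and nonempty.

**Lemma.** *For every arc $I\subseteq\mathbb T$ and integer $r\ge0$, there are an arc $I_r$ and an integer $K_r\ge0$ with the following property. If $f:\mathbb Z_{\ge0}\to\mathbb T$ satisfies $\Delta^rf(k)\in I_r$ for all $0\le k\le K_r$, then $f(k)\in I$ for some $0\le k\le K_r$.*

*Proof.* Take $I_0=I$ and $K_0=0$. Given $I_r$ and $K_r$, put
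$$\eta=\frac{|I_r|}{2K_r+2},\qquad I_{r+1}=(\eta,2\eta)\bmod q,\qquad K_{r+1}=K_r+\lceil q/\eta\rceil .$$
Suppose that $\Delta^{r+1}f(k)\in I_{r+1}$ for $0\le k\le K_{r+1}$. Then $\Delta^rf$ moves forward around the circle in steps of length between $\eta$ and $2\eta$. At some time $j\le\lceil q/\eta\rceil$ it has just passed the initial endpoint of $I_r$, by less than $2\eta$. Since $2\eta(K_r+1)=|I_r|$, it lies in $I_r$ at all the times $j,\dots,j+K_r$. Apply the induction hypothesis to $k\mapsto f(j+k)$. ∎

*Proof of Theorem 2.* Put $\theta=a^{1/\alpha}$.

**Necessity.** Suppose that $\theta$ is rational. By (6), any solution of (2) with $n$ large has $m=\theta n$. Then $m^\alpha=an^\alpha$, so $b=a\{n^\alpha\}-\{m^\alpha\}\in(-1,a)$.

**Sufficiency.** If $\theta$ is irrational, put $u=v=\frac12$. If $\theta$ is rational and $-1<b<a$, put $u=(b+1)/(a+1)$ and $v=1-u$. In both cases $u,v\in(0,1)$. Let $w=b+v-au$, and note that $w=0$ in the rational case.

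If $n^\alpha=x+u+e_1$ with $x\in X$, and $m^\alpha-an^\alpha=w+e_2$, then
$$m^\alpha=(ax+b)+v+ae_1+e_2.$$
So (2) holds when $e_1$ and $e_2$ are small enough. Thus there are $\varepsilon>0$ and an arc $I\subseteq\mathbb T$ around $x_0+u$ such that (2) follows from
$$n^\alpha\bmod q\in I\qquad\text{and}\qquad|m^\alpha-an^\alpha-w|<\varepsilon.\tag{7}$$

Fix an even integer $r>\alpha/(2-\alpha)$. Then $A=\alpha(\alpha-1)\cdots(\alpha-r+1)$ is positive. Take $I_r$ and $K_r$ from the lemma, and fix a real $\rho>0$ with $\rho\bmod q\in I_r$.

Let $(p,s)$ run through pairs of positive integers with $s\to\infty$ and $|p-\theta s|\le1/s$. Take them coprime if $\theta$ is irrational, and with $p=\theta s$ otherwise. Define $M>0$ and $h$ by
$$As^rM^{\alpha-r}=\rho,\qquad \alpha(\theta M)^{\alpha-1}h=w.$$
Then $s$ is a constant multiple of $M^{1-\alpha/r}$. Since $\alpha-1<1-\alpha/r<1$, we have
$$M\to\infty,\qquad s=o(M),\qquad M^{\alpha-1}=o(s).\tag{8}$$

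There are integers $n_0\in[M,M+s)$ and $m_0$ with
$$|m_0-\theta n_0-h|\le2/s.$$
In the rational case $h=0$, and we take $n_0$ divisible by $s$. In the irrational case, for $0\le i<s$ the number $i\theta$ is within $1/s$ of $ip/s$, and the numbers $ip/s$ cover all multiples of $1/s$ modulo $1$. So $n_0=\lceil M\rceil+i$ works for some such $i$.

Put $n_k=n_0+ks$ and $m_k=m_0+kp$. For $0\le k\le K_r$ we have $n_k\sim M$ and $m_k-\theta n_k=h+O(1/s)$, so $m_k\sim\theta M$. By the mean value theorem and (8),
$$m_k^\alpha-an_k^\alpha=m_k^\alpha-(\theta n_k)^\alpha=(1+o(1))\,\alpha(\theta M)^{\alpha-1}\bigl(h+O(1/s)\bigr)=w+o(1).$$
So for large $s$ the second condition in (7) holds for all these $k$.

Finally, let $f(k)=(n_0+ks)^\alpha$. For $0\le k\le K_r$, the mean value theorem for finite differences gives $\xi\in[n_k,n_k+rs]$ with
$$\Delta^rf(k)=As^r\xi^{\alpha-r}=\rho+o(1).$$
For large $s$ these values lie in $I_r$ modulo $q$. The lemma then gives $k\le K_r$ with $n_k^\alpha\bmod q\in I$. The pair $(m_k,n_k)$ satisfies (7), hence (2), and $n_k\ge M\to\infty$. ∎
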